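\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm d}

\begin{document}
\begin{frontmatter}

\title{Sharp mass gap and minimum temperature of Schwarzschild black holes from a minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized uncertainty principle (GUP) on the reduced phase space of the Schwarzschild black hole (BH) was recently reported to give a finite Hilbert space and a maximum mass. We show that a minimal length excludes both, and we derive the bounds that hold in their place. For every algebra $[\hat x,\hat p]=if(\hat p)$ with $f$ nondecreasing away from $p=0$ and minimal length $\ell$, all exact mass levels satisfy $M_{n+1}-M_n\ge m_P\ell/\pi$. The constant is optimal. The temperature defined by the level spacing therefore never falls below $m_P\ell/2\pi^2$, and it tends to the Hagedorn value $m_P\ell/4\pi$ at large mass. We also prove a second gap inequality, valid whenever $f\ge1+\beta p^2$ and saturated at every level by the quadratic GUP. It implies that no area gap is smaller than Bekenstein's quantum $8\pi G$.
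\end{abstract}

\end{frontmatter}

\section{Introduction}

A smallest resolvable length is a recurring feature of quantum gravity \cite{Hoss}. It is often modeled by a GUP, $[\hat x,\hat p]=if(\hat p)$. The standard examples are the algebra of Kempf, Mangano and Mann (KMM), $f=1+\beta p^2$ \cite{KMM}, that of Nouicer, $f=e^{\beta p^2}$ \cite{Nouicer}, and that of Pedram, $f=(1-\beta p^2)^{-1}$ \cite{Pedram}. The Schwarzschild BH is a convenient test of such deformations. Its constraints leave one canonical pair \cite{Kuchar,LM}, in terms of which the squared mass is an oscillator Hamiltonian \cite{BDK}.

Without a deformation, this oscillator gives Bekenstein's equally spaced areas \cite{Bek}. The mass levels then crowd together as $M$ grows, and the temperature tends to zero. How a minimal length changes this behavior has been studied one algebra at a time and, outside solvable cases, semiclassically. To our knowledge, no bound on the exact mass spacing is available for a general GUP.

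In this article we obtain such bounds with optimal constants. Let $\ell$ be the smallest uncertainty of the dimensionless variable $\hat x$, and call $f$ \emph{monotone} if it does not decrease as $p$ moves away from zero. All three algebras above are monotone. We show the following.
\begin{enumerate}
\item[(i)] If $\ell>0$, the Hilbert space is infinite dimensional and the mass is unbounded, whatever the commutator.
\item[(ii)] If $f\ge1+\beta p^2$ with $\beta\ge0$, the horizon areas satisfy
\begin{equation}
A_{n+1}-A_n\ge4\pi G\left(\sqrt{1+\frac{4\beta M_n^2}{m_P^2}}+\sqrt{1+\frac{4\beta M_{n+1}^2}{m_P^2}}\right)
\label{area}
\end{equation}
for all $n$. The KMM algebra gives equality at every level.
\item[(iii)] If $f$ is monotone, then
\begin{equation}
M_{n+1}-M_n\ge\frac{m_P\ell}{\pi}\qquad\text{for all }n.
\label{gap}
\end{equation}
The constant $1/\pi$ cannot be increased, and without monotonicity no positive constant works.
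\item[(iv)] If $f$ is monotone, $M_{n+1}-M_n\to m_P\ell/2$ as $n\to\infty$.
\end{enumerate}
The principal result is (iii). The inequalities hold for the exact eigenvalues and for any strength of the deformation.

The closest work is that of Jalalzadeh and Moradpour \cite{JM}, whose model we adopt. Using Pedram's algebra, they found finitely many levels, $M^2<m_P^2/2\beta$, an entropy below $\pi/\beta$ and a regulated temperature. Their spectrum is the Bohr--Sommerfeld spectrum of \cite{Pedram}. We show that it terminates only because an action integral is continued past its range of validity. The discreteness of the spectrum and the regulation of the temperature do survive, and we establish them for the whole monotone class.

Bina, Jalalzadeh and Moslehi \cite{Bina} used the solvability of the KMM oscillator to find $M_n\propto n$ at large $n$. Statement (iv) shows that this behavior is universal, and (ii) identifies their case as the extremal one. A finite spectrum does occur for a $q$-deformed oscillator at a root of unity \cite{qdef}. By (i), that model has no minimal length.

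Martin and Kempf \cite{MK} studied observables with a minimal uncertainty, and (i) is an elementary consequence of their observation that such an observable cannot be self-adjoint. They also bounded the eigenvalue spacing of the extensions of $\hat x$, which does not control that of $\hat x^2+\hat p^2$. For Schr\"odinger operators on an interval, classical sharp results concern the first gap \cite{Lavine} and ratios of eigenvalues \cite{AB,HK}. We borrow the modified Pr\"ufer phase from \cite{AB,HK}, but need a sharp upper bound on its derivative, which is the main technical step below. Our proof of (ii) adapts the factorization method \cite{IH}, used for solvable GUP oscillators in \cite{QT}. Related intertwining arguments bound higher gaps of diffusion operators \cite{BJ}.

Section~\ref{Sec2} defines the mass operator and proves (i)--(iv). Section~\ref{Sec3} treats the thermodynamics, and Sec.~\ref{Sec4} the deformed metric and the constraint on $\beta$. Section~\ref{Sec5} contains our conclusions.

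\section{Exact GUP quantization of the reduced phase space}\label{Sec2}

We set $\hbar=c=k_B=1$ and $m_P=G^{-1/2}$. When the momentum conjugate to $M$ is identified with period $1/T_H$, where $T_H=m_P^2/8\pi M$, the reduced phase space has canonical coordinates with \cite{BDK,JM}
\begin{equation}
x^2+p^2=\frac{A}{4\pi G}=z^2,\qquad z\equiv\frac{2M}{m_P}.
\label{constraint}
\end{equation}
We impose $[\hat x,\hat p]=if(\hat p)$. Here $f$ is continuous and positive on an open interval containing $0$, bounded or not, and $f(0)=1$. It need not be even. In the momentum representation, $\hat x=if\,\dd/\dd p$ acts on $L^2(\dd p/f)$. In the variable
\begin{equation}
k=\int_0^p\frac{\dd p}{f(p)}\in(-K_-,K_+),\qquad L=K_-+K_+,
\end{equation}
this is $\hat x=i\,\dd/\dd k$ on $L^2(\dd k)$. For states vanishing at the endpoints, the smallest value of $\Delta x$ is \cite{MNT}
\begin{equation}
\ell=\pi/L,
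\end{equation}
as Wirtinger's inequality shows. We assume $L<\infty$. The KMM algebra has $\ell=\sqrt\beta$, and Pedram's has $\ell=3\pi\sqrt\beta/4$.

The constraint \eqref{constraint} becomes the Wheeler--DeWitt equation
\begin{equation}
-\psi''+p(k)^2\psi=z^2\psi,\qquad p'=f(p),\quad p(0)=0,
\label{WDW}
\end{equation}
with Dirichlet conditions, as in \cite{Pedram}. Precisely, we take the Friedrichs extension from smooth functions of compact support. Its form domain lies in $H^1_0$ of a finite interval, so its spectrum is discrete. We write the eigenvalues as $z_n^2$, $n=0,1,\dots$, and put $M_n=m_Pz_n/2$.

By the min--max principle, each $z_n$ is the limit of the corresponding Dirichlet level on compact subintervals that exhaust $(-K_-,K_+)$. It is therefore enough to prove \eqref{area} and \eqref{gap} on such a subinterval, where $p$ is $C^1$ up to the ends and the Sturm--Liouville problem is regular.

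\subsection{Absence of a maximum mass}

For Pedram's algebra $0\le p^2\le1/\beta$, and min--max gives
\begin{equation}
\ell^2(n+1)^2\le z_n^2\le\ell^2(n+1)^2+\frac1\beta,\qquad n=0,1,2,\dots
\label{box}
\end{equation}
The left inequality holds for every $f$. The spectrum is thus infinite and unbounded. Other self-adjoint boundary conditions would not change this, because they too give a bounded perturbation of an unbounded operator.

More generally, let $\hat x$ and $\hat p$ be any symmetric operators on a dense domain $\mathcal D$ on which $\Delta x\ge\ell>0$. Suppose that $\|\hat x\psi\|^2+\|\hat p\psi\|^2$ were bounded on the unit vectors of $\mathcal D$. Then $\hat x$ would extend to a bounded self-adjoint operator. Such an operator has approximate eigenvectors in $\mathcal D$, along which $\Delta x\to0$, a contradiction. The mass is therefore unbounded, which is impossible in finite dimension. This proves (i).

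The origin of the finite spectrum in \cite{Pedram,JM} can be located exactly. With $t=\sqrt\beta\,z$, the action integral for Pedram's algebra is
\begin{equation}
I=\frac2\beta\int_{|y|\le\min(t,1)}(1-y^2)\sqrt{t^2-y^2}\,\dd y,
\label{action}
\end{equation}
which evaluates to
\begin{equation}
\beta I=\begin{cases}
\pi t^2\,(1-t^2/4),&t\le1,\\[3pt]
\tfrac12(2+t^2)\sqrt{t^2-1}+\tfrac12t^2(4-t^2)\arcsin(1/t),&t\ge1.
\end{cases}
\label{branches}
\end{equation}
The spectrum of \cite{JM} results from using the first line up to its maximum at $t^2=2$, that is, $M^2=m_P^2/2\beta$. For $t>1$ that line includes momenta beyond the cutoff, where the weight $1-y^2$ is negative. The true action increases without bound.

\subsection{Area gap and comparison with the quadratic GUP}

Let $W=1+\beta p^2$ with $\beta\ge0$, and assume $\delta\equiv f-W\ge0$. Monotonicity is not needed here. We apply the KMM lowering operator to an eigenfunction of \eqref{WDW} and show that the resulting error has a definite sign.

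Let $\psi$ be a real eigenfunction with $z=z_{n+1}$, and define
\begin{equation}
\omega=\sqrt{1+\beta z^2},\qquad\tilde\omega=\omega-\beta,\qquad\gamma=z^2-\omega,\qquad\eta=\psi'+\omega p\psi.
\end{equation}
Equation \eqref{WDW} gives
\begin{equation}
\eta'=\omega p\eta+(\omega\delta-\gamma W)\psi,\qquad(\psi\eta)'=\eta^2+(\omega\delta-\gamma W)\psi^2.
\end{equation}
Integrating the second identity shows that $\gamma>0$, since $\eta=\psi'\ne0$ at the ends. Moreover $\omega\tilde\omega=1+\beta\gamma$, so $\tilde\omega>0$. The functions $\phi=W^{-1/2}\eta$ and $\zeta=-\gamma W^{1/2}\psi$ never vanish together, and they obey
\begin{equation}
\phi'=\tilde\omega p\phi+\zeta-\frac\delta W\Big(\beta p\phi+\frac\omega\gamma\zeta\Big),\qquad
\zeta'=-\tilde\omega p\zeta-\gamma W\phi+\frac\delta W\beta p\zeta.
\label{system}
\end{equation}
Put $\chi=\zeta+\tilde\omega p\phi$ and $\tilde E=z^2-\omega-\tilde\omega$, so that $1+\beta\tilde E=\tilde\omega^2$. Then
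\begin{equation}
\phi'\chi-\phi\chi'=\chi^2+(\tilde E-p^2)\phi^2
-\frac\delta W\Big[\tilde\omega W\phi^2+2\beta p\phi\zeta+\frac\omega\gamma\zeta^2\Big].
\end{equation}
The square bracket is nonnegative, because $\omega\tilde\omega W/\gamma=(\beta+1/\gamma)W\ge\beta^2p^2$. Writing $(\phi,\chi)=\rho(\sin\vartheta,\cos\vartheta)$ with $\rho>0$, we find
\begin{equation}
\vartheta'\le\cos^2\vartheta+(\tilde E-p^2)\sin^2\vartheta.
\label{sub}
\end{equation}

Next we count the rotation of $\vartheta$. Define $\alpha\in(0,\pi)$ by $\cot\alpha=\tilde\omega p$. Then $\zeta=-\rho\sin(\vartheta-\alpha)/\sin\alpha$, so $\vartheta-\alpha$ is a multiple of $\pi$ exactly at the zeros of $\psi$. At these points \eqref{system} gives $(\vartheta-\alpha)'=\gamma W\sin^2\alpha>0$. As $\psi$ has $n+1$ interior zeros, $\vartheta-\alpha$ increases by $(n+2)\pi$ across the interval. Choosing the sign of $\psi$, we may start from $\vartheta=\alpha<\pi$, and we end with $\vartheta>(n+2)\pi$.

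Equality in \eqref{sub} is the ordinary Pr\"ufer equation for \eqref{WDW} at energy $\tilde E$. By comparison, its solution starting at $\pi$ also ends above $(n+2)\pi$. The final angle increases with the energy and equals $(n+2)\pi$ at $z_n^2$. Hence $z_n^2\le\tilde E$. With $\omega_n=\sqrt{1+\beta z_n^2}$, this gives $\omega_n\le\tilde\omega$ and
\begin{equation}
z_{n+1}^2-z_n^2\ge\omega+\tilde\omega\ge\omega_{n+1}+\omega_n,
\label{zarea}
\end{equation}
which is \eqref{area}. For $\beta>0$ it is equivalent to $\omega_{n+1}-\omega_n\ge\beta$. The exact KMM spectrum \cite{KMM} is $\omega_n=\sqrt{1+\beta^2/4}+\beta(n+\tfrac12)$, and it gives equality. This proves (ii). In particular, $A_{n+1}-A_n\ge8\pi G$ whenever $f\ge1$.

\subsection{The sharp mass gap}

Now let $f$ be monotone, so that $|p(k)|$ is convex. For any $z>0$, take a real solution of \eqref{WDW} that vanishes at $K_+$, and write $z\psi=r\sin\theta$, $-\psi'=r\cos\theta$, with $\theta(K_+)=0$. Let $\theta_+(z)$ be the value of $\theta$ at $k=0$. Define $\theta_-(z)$ in the same way after the reflection $(k,p)\to(-k,-p)$. The two solutions match, and $z^2$ is an eigenvalue, exactly when $\theta_++\theta_-$ is a multiple of $\pi$.

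Consider one side, and write $K$ for its length. We use the identities
\[
(\psi\,\partial_z\psi'-\psi'\partial_z\psi)'=-2z\psi^2,\qquad(\psi\psi')'=\psi'^2+(p^2-z^2)\psi^2.
\]
They give
\begin{equation}
\frac{\dd\theta_\pm}{\dd z}=\frac{J}{Q(0)},\qquad
J=2z^2\!\int_0^K\!\psi^2\dd k-\psi(0)\psi'(0)=\int_0^K\!(Q+2p^2\psi^2)\,\dd k,
\label{phase}
\end{equation}
where
\begin{equation}
Q=\psi'^2+(z^2-p^2)\psi^2,\qquad Q'=-2pp'\psi^2\le0,\qquad Q(K)>0.
\label{Q}
\end{equation}
Thus $\theta_++\theta_-$ is strictly increasing and advances by $\pi$ between consecutive levels. We shall prove
\begin{equation}
J\le\frac{\pi K}{2}\,Q(0).
\label{key}
\end{equation}
Adding the two sides then yields $\pi\le\frac\pi2L(z_{n+1}-z_n)$. This says $z_{n+1}-z_n\ge2\ell/\pi$, which is \eqref{gap}.

The proof of \eqref{key} uses only that $p$ is $C^1$, nondecreasing and convex on $[0,K]$, with $p(0)=0$. These properties and \eqref{key} are invariant under $k\to zk$, $p\to p/z$. We therefore set $z=1$ for the rest of this subsection, and write $d=K-k$.

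\paragraph{Estimate near the endpoint}
Take $\psi'(K)<0$. By Sturm comparison, $\psi>0$ for $0<d<\pi$. The Wronskian $\psi'\sin d+\psi\cos d$ has derivative $p^2\psi\sin d\ge0$ there and vanishes at $K$. It is thus nonpositive, and $\psi/\sin d$ is nonincreasing in $k$. For $0<d<\pi/2$ it follows that
\begin{equation}
2\int_k^K\psi^2\dd k\le\frac{d-\sin d\cos d}{\sin^2d}\,\psi(k)^2\le d\,\psi(k)^2,
\qquad\psi^2\le(\psi^2+\psi'^2)\sin^2d,
\label{wall}
\end{equation}
where we used $d\le\tan d$.

This settles the case $K\le\sqrt2$. Normalize $Q(0)=1$ and let $v=|\psi'(0)|$. Then $|\psi(0)|\le K$, and $J\le K(1-v^2)+Kv\le5K/4<\pi K/2$. From now on $K>\sqrt2$.

\paragraph{An auxiliary function}
For $y\ge0$ let
\begin{equation}
h(y)=\int_0^\infty\frac{\dd u}{\cosh u+y}.
\end{equation}
Primes on $h$ denote derivatives in $y$. They alternate in sign: $h>0$, $h'<0$, $h''>0$ and $h'''<0$. The integrand also shows that $yh$ and $(1+y)h$ increase. Integrating the $u$-derivative of $\sinh u/(\cosh u+y)$ gives
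\begin{equation}
(1-y^2)h'-yh=-1.
\label{ode}
\end{equation}
We have $h(0)=h''(0)=\pi/2$, $h'(0)=-1$ and $h(1)=1$. For $0\le y\le1$ we need
\begin{gather}
h''\le\frac\pi2\le(1+y)h,\qquad h+(1-y)h'\ge\frac\pi2-1,\qquad
h-1\ge\Big(\frac\pi2-1\Big)(1-y)^2,\label{h1}\\
2h'^2\le hh'',\qquad(1+y)h+\tfrac34h''\ge2.\label{h2}
\end{gather}
The first relation in \eqref{h1} follows from monotonicity. So does the second, whose left side has derivative $(1-y)h''\ge0$. For the third, $\cosh u+y\le(1+y)\cosh u$ gives
\[
h(y)-1=\int_0^\infty\frac{(1-y)\,\dd u}{(\cosh u+y)(\cosh u+1)}\ge\frac{1-y}{1+y}\,[h(0)-1],
\]
and $1/(1+y)\ge1-y$.

The first relation in \eqref{h2} is the Cauchy--Schwarz inequality. For the second, put $w=1-y$. By \eqref{ode}, $h=\sum_ja_jw^j$ with $a_0=1$ and $a_j=ja_{j-1}/(2j+1)>0$. Hence $h\ge1+w/3$ and $h''\ge\frac4{15}+\frac{12}{35}w+\frac{32}{105}w^2$, so that
\[
(1+y)h+\tfrac34h''\ge2+\frac{21-8w-11w^2}{105}\ge2.
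\]

\paragraph{A comparison functional}
Given functions $\lambda(k)>0$ and $y(k)\ge0$, define
\begin{equation}
F=\frac{h(y)}\lambda\,Q-h'(y)\,\psi\psi'+\frac\lambda2h''(y)\,\psi^2.
\end{equation}
One may think of $\lambda$ as the frequency of a comparison oscillator. From \eqref{Q} and $(\psi\psi')'=Q-2(1-p^2)\psi^2$,
\begin{multline}
F'=-\Big[\frac{\lambda'h}{\lambda^2}+\frac{(\lambda-y')h'}\lambda\Big]Q+(\lambda-y')h''\psi\psi'\\
+\Big[2(1-p^2)h'-\frac{2pp'h}\lambda+\frac{\lambda'h''+\lambda y'h'''}2\Big]\psi^2.
\label{Fprime}
\end{multline}
Starting from $k=0$, we choose
\begin{equation}
y=p,\qquad\lambda=d-\sqrt{d^2-2(1-p)},\qquad\text{so that}\quad1-p=\lambda d-\frac{\lambda^2}2.
\label{choice}
\end{equation}
At $k=0$ we have $0<\lambda<K$ and $1/\lambda+\lambda/2=K$. Since $\psi(0)^2\le Q(0)$,
\[
F(0)\le\frac{\pi K}2Q(0)+\psi(0)\psi'(0).
\]
In view of \eqref{phase}, the bound \eqref{key} will follow from
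\begin{equation}
2\int_0^K\psi^2\dd k\le F(0).
\label{goal}
\end{equation}

Let $k_1\ge0$ be the first point at which $p'\ge\lambda$ or $\lambda=d$. Before such a point is reached, \eqref{choice} gives
\[
\lambda'=\frac{\lambda-p'}{d-\lambda}>0,
\]
and hence $d>\lambda\ge\lambda(0)>0$. Therefore $k_1$ exists, $k_1<K$, and $p<1$ on $[0,k_1]$.

\paragraph{The interval $[0,k_1]$}
Put $s=\lambda(d-\lambda)=1-p-\lambda^2/2$. For $k<k_1$ we have $s>0$ and $\lambda-p'=s\lambda'/\lambda$. Insert this in \eqref{Fprime}, use \eqref{ode}, and drop the nonpositive term containing $h'''$. The result is
\begin{equation}
F'+2\psi^2\le-\frac{\lambda'}{\lambda^2}\big(a\psi'^2-b\psi\psi'+c\psi^2\big),
\end{equation}
with
\[
a=h+sh',\qquad b=s\lambda h'',\qquad c=s(h-1)+\frac{\lambda^2}2\big[(1+p)h-h''\big].
\]
Since $s\le1-p$, Eq.~\eqref{h1} gives $a\ge\frac\pi2-1$ and $c\ge(\frac\pi2-1)s(1-p)^2$. Since $s+\lambda^2/2=1-p$, we also have $s\lambda^2\le(1-p)^2/2$. Consequently
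\begin{equation}
b^2\le\frac{\pi^2}8\,s(1-p)^2\le(\pi-2)^2s(1-p)^2\le4ac,
\end{equation}
where $\pi^2/8<1.24$ and $(\pi-2)^2>1.30$. The quadratic form is nonnegative, and $F'\le-2\psi^2$ on $[0,k_1)$. To obtain \eqref{goal}, it remains to show that
\begin{equation}
2\int_{k_1}^K\psi^2\dd k\le F(k_1).
\label{rest}
\end{equation}

\paragraph{The interval $[k_1,K]$}
Suppose first that $p'(k_1)\ge\lambda(k_1)$. For $k\ge k_1$, keep $\lambda$ fixed and set $y=p(k_1)+\lambda(k-k_1)$, so that $F$ is continuous at $k_1$. Convexity gives $p\ge y$ and
\[
\lambda p\le\lambda p(k_1)+\lambda(k-k_1)p'\le p'y.
\]
The first line of \eqref{Fprime} now vanishes. Using $(yh)'>0$ and \eqref{ode}, we find for $k>k_1$
\begin{equation}
F'\le2\Big[h'-\frac{p^2}y(yh)'\Big]\psi^2\le2\big[h'-y(yh)'\big]\psi^2=-2\psi^2.
\end{equation}
As $F(K)=h\,\psi'(K)^2/\lambda\ge0$, Eq.~\eqref{rest} follows.

Suppose instead that $\lambda=d$ at $k_1$. Then $d^2=2(1-p)\le2$ there, and by \eqref{h2}
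\begin{align}
F-d\,\psi^2&=\frac hd\psi'^2-h'\psi\psi'+\frac d2\big[(1+p)h+h''-2\big]\psi^2\nonumber\\
&\ge\frac hd\psi'^2-h'\psi\psi'+\frac d8h''\psi^2\ge0.
\end{align}
Because $d\le\sqrt2<\pi/2$, Eq.~\eqref{wall} again gives \eqref{rest}. This completes the proof of \eqref{key}, and hence of the mass gap \eqref{gap}.

\subsection{Optimality and the large-mass limit}

To test the constant, take $f(p)=\varphi(p/P)$ on $|p|<P$, with $\varphi\ge1$. Then $L=P\int_{-1}^1\dd y/\varphi$. After rescaling $k$ by $P$, Eq.~\eqref{WDW} has a fixed bounded continuous potential on a fixed interval, and $P^{-2}$ plays the role of Planck's constant. Weyl's law, which follows from Dirichlet--Neumann bracketing \cite{RS}, gives for fixed $t$ and $P\to\infty$
\begin{equation}
\#\{n:z_n\le tP\}=\frac{P^2}\pi\int_{-1}^1\sqrt{(t^2-y^2)_+}\,\frac{\dd y}{\varphi(y)}+o(P^2).
\label{weyl}
\end{equation}

For $\varphi=1$ we have $L=2P$, and the window $(1-\epsilon)P<z\le P$ contains $(\epsilon-\epsilon^2/2)P^2+o(P^2)$ levels. Some gap in this window therefore satisfies
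\[
z_{n+1}-z_n\le\frac{2\ell}\pi\,\frac{1+o(1)}{1-\epsilon/2}.
\]
Since $\epsilon$ is arbitrary, the constant in \eqref{gap} is optimal. It is already optimal within the family $\varphi=(1-y^{2j})^{-1}$, whose first member is Pedram's algebra, because the integrals above tend to those for $\varphi=1$ as $j\to\infty$.

If monotonicity is dropped, choose a continuous $\varphi\ge1$ that equals $1$ at $y=0$ and for $|y|\ge1-\epsilon$, and is so large elsewhere that $L\le3\epsilon P$. By \eqref{weyl}, the same window contains at least $\frac2{3\pi}\epsilon^{3/2}P^2+o(P^2)$ levels. For large $P$, some gap is then $O(\sqrt\epsilon)\,\ell$. This completes (iii).

For (iv), let $f$ be monotone. Fix a small $\epsilon>0$ and consider one side, of full length $K$. There is a constant $P_\epsilon$ such that $p\le\epsilon p'$ wherever $p>P_\epsilon$. This is trivial if $p$ is bounded. Otherwise $p'\to\infty$ as $k\to K$, and it follows from $p(k)\le p(K-\epsilon/2)+\epsilon p'(k)/2$.

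By \eqref{Q}, we have $2p^2\psi^2\le-\epsilon Q'$ where $p>P_\epsilon$, and $(z^2-P_\epsilon^2)\psi^2\le Q(0)$ elsewhere. In addition, $Q/(z^2-p^2)$ has derivative $2pp'\psi'^2/(z^2-p^2)^2\ge0$ while $p<z$. For large $z$, Eq.~\eqref{phase} therefore gives
\begin{equation}
(K-\epsilon)\Big[1-\frac{p(K-\epsilon)^2}{z^2}\Big]\le\frac{\dd\theta_\pm}{\dd z}
\le K+\epsilon+\frac{2KP_\epsilon^2}{z^2-P_\epsilon^2}.
\end{equation}
These bounds hold uniformly over all truncations whose endpoint lies beyond $K-\epsilon$. We add the two sides, integrate between consecutive levels and remove the truncation. Letting $n\to\infty$ and then $\epsilon\to0$ gives $z_{n+1}-z_n\to\pi/L=\ell$, which is (iv).

\section{Entropy, temperature, and the Hagedorn regime}\label{Sec3}

We adopt the identification of the entropy with the adiabatic invariant \cite{Kunstatter,JM}, $S_n=2\pi(n+\frac12)$. The first law, applied to adjacent levels, then defines
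\begin{equation}
T_n=\frac{M_{n+1}-M_n}{2\pi}\qquad\text{at the mass}\qquad\bar M_n=\frac{M_n+M_{n+1}}2.
\end{equation}
In the undeformed theory $T_n=T_H(\bar M_n)$ exactly.

For an upper bound we use the theorem of Horv\'ath and Kiss \cite{HK}. It states that the Dirichlet eigenvalues $E_1<E_2<\cdots$ of a nonnegative single-well potential on a finite interval obey $E_j/E_i\le j^2/i^2$ for $j>i$. Applied to \eqref{WDW}, it shows that $M_n/(n+1)$ is nonincreasing. Together with (iii) and (iv), this gives for every monotone GUP
\begin{equation}
\frac2\pi T_\infty\le T_n\le\frac{M_n}{2\pi(n+1)}\le\frac{M_0}{2\pi},\qquad
\lim_{n\to\infty}T_n=T_\infty\equiv\frac{m_P\ell}{4\pi}.
\label{T}
\end{equation}
The temperature is thus regulated from both sides over the entire spectrum. It can fall below its limiting value, but never below the fraction $2/\pi$ of it.

If $f\ge1+\beta p^2$, then \eqref{zarea} and the convexity of $\sqrt{1+\beta z^2}$ give a complementary bound,
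\begin{equation}
T_n^2\ge T_H(\bar M_n)^2+\frac{\beta m_P^2}{16\pi^2}.
\label{hot}
\end{equation}
Taking $\beta=0$, we see that no deformation with $f\ge1$ can make a BH colder than Hawking's result.

For $f\ge1$, the uncertainty relation gives $z_0^2\ge\langle f\rangle\ge1$, and \eqref{zarea} then gives $z_n^2\ge2n+1$. Combining this with the left side of \eqref{box}, we obtain
\begin{equation}
S_n\le\min\Big(\frac{A_n}{4G},\ \frac{M_n}{T_\infty}\Big).
\end{equation}
For monotone $f$, (iv) shows that $S_nT_\infty/M_n\to1$. If level $n$ is assigned $e^{S_n}$ microstates, the partition function $\sum_ne^{S_n-M_n/T}$ converges for $T<T_\infty$ and diverges for $T>T_\infty$. Hence $T_\infty$ is a Hagedorn temperature. In the undeformed theory the sum diverges at every $T$.

The stability analysis of \cite{JM} can be completed at the semiclassical level used there, by setting $S=I$ in \eqref{branches}. The minimum $T_{\min}=3m_P\sqrt{6\beta}/16\pi$ found in that work lies at $t^2=2/3$ and is unaffected. For $t>1$, Eq.~\eqref{action} shows that $\dd I/\dd t$ decreases, because $t/\sqrt{t^2-y^2}$ does. The branch of positive specific heat therefore extends to infinite mass, and along it the temperature rises to
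\[
T_\infty=\frac{3m_P\sqrt\beta}{16}=\frac\pi{\sqrt6}\,T_{\min}.
\]
At $M^2=m_P^2/2\beta$, where the temperature of \cite{JM} has a pole, the corrected value is $m_P\sqrt{\beta/32}$. The statements of this paragraph are semiclassical, unlike \eqref{T} and \eqref{hot}.

\section{Deformed lapse and constraints on the GUP parameter}\label{Sec4}

Reference \cite{JM} encodes the temperature in a metric with unchanged ADM mass and horizon radius. In terms of $M=\bar M_n$ and $\tau=T_n/T_H(M)$, its ansatz is
\begin{equation}
-g_{tt}=\frac1{g_{rr}}=\Big(1-\frac{2GM}r\Big)\Big[1+(\tau-1)\Big(\frac{2GM}r\Big)^2\Big].
\end{equation}
For every monotone GUP, our bounds give $1\le\tau<\infty$ at every level. The metric is therefore defined throughout the spectrum, and $r=2GM$ is its only horizon. The Newtonian potential is $-GM/r+2(\tau-1)(GM/r)^2+O(r^{-3})$. For large masses $\tau\sim2\ell M/m_P$, so very heavy BHs are allowed but depart strongly from the Schwarzschild geometry near the horizon.

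The constraint $\beta\lesssim10^{-98}$ in \cite{JM} came from requiring the maximum mass to exceed the observed quasar masses. By (i), that argument no longer applies. A constraint follows instead from information about the horizon. Suppose that a BH of mass $M$ has a surface gravity $2\pi T$ at most $\tau_*$ times the Schwarzschild value. Then \eqref{T} and \eqref{hot} give, for their respective classes of algebras,
\begin{equation}
\ell\le\frac{\pi\tau_*m_P}{4M},\qquad\beta\le\frac{(\tau_*^2-1)\,m_P^2}{4M^2}.
\end{equation}
For the mass $5\times10^{10}M_\odot\simeq4.6\times10^{48}m_P$ used in \cite{JM}, these read $\ell\lesssim1.7\times10^{-49}\tau_*$ and $\beta\lesssim1.2\times10^{-98}(\tau_*^2-1)$. These numbers are conditional. Virial mass estimates do not determine $\tau_*$, and the model neglects rotation.

\section{Conclusions}\label{Sec5}

A minimal length on the reduced Schwarzschild phase space bounds the spacing of the mass levels from below and leaves the mass itself unbounded. A finite spectrum requires an algebra without a minimal length, such as that of \cite{qdef}.

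For every monotone GUP, each exact gap is at least $m_P\ell/\pi$, the constant is optimal, and the gaps converge to $m_P\ell/2$. Both numbers depend on the algebra only through $\ell$, whether or not there is a maximal momentum. For every $f\ge1+\beta p^2$, the area gaps obey \eqref{area}, with the KMM algebra as the extremal case.

With the usual identification of the entropy, these results give a minimum temperature $m_P\ell/2\pi^2$ and a Hagedorn temperature $m_P\ell/4\pi$. They take the reduced model \eqref{constraint} as given. Within it, the gap inequalities involve no approximation, and they apply equally to any other system governed by the deformed oscillator \eqref{WDW}.

\section*{Data availability}
This work is analytic and has no associated data.

\end{document}
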